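# Lowest odd-order resonances and the exact number of quadratic invariants in the Fermi–Pasta–Ulam–Tsingou system

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a weakly nonlinear Fermi–Pasta–Ulam–Tsingou (FPUT) ring of $N$ particles, exact resonances govern the exchange of energy between normal modes. We solve two problems about them for every $N$. First, resonances of odd order exist unless $N$ is a power of two, a prime or twice a prime, and the lowest odd order is then $p+2$, where $p$ is the least odd prime factor of $N$. We list all resonances of that order. For $p=3$ this answers a question of Bustamante, Hutchinson, Lvov and Onorato: their list of 5-wave resonances is complete unless $60\mid N$, when exactly 16 are missing. Second, for every order $M$ we find the exact number of independent combinations of wave actions conserved by all resonances of order at most $M$. For $M=5$ it depends on the subgroups generated by $-1$ and $2$ modulo the odd divisors of $N$. For $M\ge6$ it is given by Euler products with explicit corrections.

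## 1. Introduction

In 1955 Fermi, Pasta, Ulam and Tsingou found that a chain of weakly anharmonic oscillators, started in one normal mode, returned close to its initial state instead of reaching equipartition [1]. One line of explanation runs through solitons [2]. Another starts from the fact that, at fixed $N$ and small amplitude, only exact resonances survive in the normal form. Rink [3] excluded 3-wave resonances and determined the 4-wave ones, and the quartic normal form is integrable [3, 4]. Onorato et al. [5] therefore proposed 6-wave resonances as the route to thermalisation.

Bustamante, Hutchinson, Lvov and Onorato [6] showed that the divisors of $N$ matter. They constructed 5-wave resonances for $3\mid N$, $N\ge9$, described the resulting clusters, and found a basis for the relations among the frequencies. They left two questions open: whether their 5-wave resonances are the only ones, and how many conservation laws the clusters have.

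Quadratic conservation laws form the null space of a cluster matrix [7]. Comito, Lotriglia and Bustamante [8] tabulated its dimension at order five for selected $N$ and noted its irregular behaviour. Lin, Zhang and Zhao [9] observed that, for $3\nmid N$, the known 6-wave families conserve the total action of each pair of modes $k$, $N-k$. We know of no formula for general $N$ at these orders or at higher ones.

Here we answer the first question, count the quadratic laws in the second, and go beyond order five in both. The tool is the decomposition of a vanishing sum of roots of unity along one prime, as used by Mann [10], Conway and Jones [11], and Lam and Leung [12]. Relations among at most six frequencies can be read from the tables of Poonen and Rubinstein [13, 14]. Our problem needs, in addition, bounds for self-conjugate sums of unrestricted length and control of momentum conservation.

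Section 2 states the problem and Section 3 rewrites it in terms of vanishing sums. Section 4 classifies the resonances of lowest odd order (Theorem 4.1). Sections 5 and 6 count the invariants at order five (Theorem 5.1) and at all higher orders (Theorem 6.1). Section 7 proves the lemmas on vanishing sums, Section 8 concludes, and the Appendix treats the momentum condition.

## 2. Background and statement of the problem

The periodic chain with $N\ge3$ particles has normal modes $b_k$, $1\le k\le N-1$, with frequencies $\omega(k)=2\sin(\pi k/N)$.

**Definition 2.1 (Resonance).** A resonance of order $M$ is a list $\{k_1,\dots,k_S;k_{S+1},\dots,k_M\}$ of incoming and outgoing wavenumbers, repetitions allowed, with
$$\sum_{j\le S}k_j\equiv\sum_{j>S}k_j \pmod N,\qquad \sum_{j\le S}\omega(k_j)=\sum_{j>S}\omega(k_j).$$
Exchanging the two sides gives the same physical resonance.

**Definition 2.2 (Invariant).** A vector $c\in\mathbb R^{N-1}$ is an invariant of order $M$ if $\sum_{j\le S}c_{k_j}=\sum_{j>S}c_{k_j}$ for every resonance of order at most $M$. The dimension of the space of these vectors is $J_M(N)$.

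The condition says that $\sum c_k|b_k|^2$ Poisson-commutes with every resonant monomial of degree at most $M$. Such a form is conserved by the normal form truncated at degree $M$, whatever its coefficients.

Throughout, $N=2^aR$ with $R$ odd. The letters $p,q,P,Q$ denote prime factors of $R$, and $p$ is the least one. We put $P^+=\max(P,p+2)$. The group of $m$-th roots of unity is $\mu_m$. The symbol $\mathbf 1_d$ equals $1$ if $d\mid N$ and $0$ otherwise.

## 3. Writing the resonance conditions in terms of vanishing sums

### 3.1 Relations and shadows

Let $\zeta=e^{i\pi/N}$. Represent an incoming wave by $z=\zeta^k$ and an outgoing one by $z=\zeta^{-k}$. A resonance becomes a list in $\mu_{2N}\setminus\{\pm1\}$ with
$$\sum\operatorname{Im}z_j=0,\qquad\prod z_j^2=1.\tag{1}$$
The *reflection* $k\mapsto N-k$ is $z\mapsto z^*=-\bar z$. It preserves $\operatorname{Im}z$ and inverts $z^2$.

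In $V=\mathbb Q^{\lfloor N/2\rfloor}$ put $\langle\zeta^{\pm k}\rangle=\pm\mathbf e_{\min(k,N-k)}$ and $\langle\pm1\rangle=0$, so that $\langle\bar z\rangle=\langle-z\rangle=-\langle z\rangle$. We use four terms.

- A *relation* is an integer vector $F\in V$ with $\sum F_k\omega(k)=0$. Its *length* is $|F|=\sum|F_k|$.
- The *shadow* of a resonance is the relation $\sum\langle z_j\rangle$.
- A relation is *admissible* if $N$ is odd or $\sum kF_k$ is even.
- A list $(z_j)$ is *balanced* if $\prod z_j^{2\epsilon_j}=1$ for some signs $\epsilon_j$. A relation is balanced if the list of its $|F|$ terms $\pm\langle z_j\rangle$ is.

By reflecting waves, a relation written on a balanced list of $m$ terms is the shadow of a resonance of order at most $m$.

**Lemma 3.1.** *The shadow $F$ of a resonance of order $M$ is admissible, and $M-|F|$ is even and non-negative. If $|F|=M$, then $F$ is balanced. Every admissible relation $F$ is the shadow of a resonance of order $|F|+2$.*

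*Proof.* Terms cancel in pairs, whose wavenumbers have equal parity when $N$ is even. This gives the first two claims. For the last, choose $|F|$ waves with sum $F$. Admissibility gives $\prod z_j^2=y^{-4}$ for some $y\in\mu_{2N}$. Append the pairing-off pair $\{y,-y\}$, as in [6], or a trivial pair $\{z,\bar z\}$ if $y=\pm1$. ∎

Reflecting all waves preserves resonances, so invariants split into even ones ($c_{N-k}=c_k$) and odd ones. Even invariants are the linear functionals on $V$ that annihilate the shadows. Odd invariants are the odd functions $o$ on $\mathbb Z/N$ with $\sum o(x_j)=0$ on resonances, where the *signed wavenumber* $x_j$ is defined by $z_j^2=e^{2\pi ix_j/N}$.

### 3.2 Sectors

Let $G=\mu_R$. For $f$ in the group ring $\mathbb Z[G]$, the *weight* $|f|$ is the sum of the absolute values of the coefficients, and $\deg f$ is the sum of the coefficients. Conjugation acts by $g\mapsto\bar g$. We say that $f$ *vanishes* if its value in $\mathbb C$ is zero.

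Each $z\in\mu_{2N}$ is uniquely $ug$ with $u\in\mu_{2^{a+1}}$ and $g\in G$. Choosing one $u$ in each class $\{\pm u,\pm\bar u\}$ splits $V$ into *sectors*.

| Sector | Identification | Image | Length |
|---|---|---|---|
| sine, $u=1$ | $\langle g\rangle\mapsto g-\bar g$ | antisymmetric part of $\mathbb Q[G]$ | half the weight |
| cosine, $u=i$ (if $a\ge1$) | $\langle ig\rangle\mapsto g+\bar g$ | symmetric part of $\mathbb Q[G]$ | half the weight |
| free, $u^4\ne1$ | $\langle ug\rangle\mapsto g$ | $\mathbb Q[G]$ | the weight |

A sector is *top* if $a\ge1$ and $u$ has order $2^{a+1}$. These sectors carry the odd wavenumbers, so a relation is admissible exactly when its top components have even total length. For $a=1$ the only top sector is the cosine sector. For $a\ge2$ there are $2^{a-1}-1$ free sectors, of which $2^{a-2}$ are top. A cosine component $h$ has even length exactly when $4\mid\deg h$.

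**Lemma 3.2.** *An integer vector is a relation if and only if all its components vanish. A balanced relation contained in one sector other than the sine sector has even length.*

*Proof.* Expand $\sum(z_j-\bar z_j)$ over $\mathbb Q(G)$. The numbers $1,i,u,\bar u$ that occur are, up to sign, distinct members of a power basis of $\mathbb Q(\zeta)$ over $\mathbb Q(G)$. This proves the first claim. For the second, $u^{2\sum\epsilon_j}=1$, and $u^2$ has even order. ∎

### 3.3 Short vanishing sums

Let $\sigma_q=\sum_{g\in\mu_q}g$. A *$q$-gon* is a sum $\pm g\sigma_q$ with $g\in G$. Let $\mathcal I_P$ be the rational span of all $q$-gons with $q<P$, so $\mathcal I_p=0$. Let $\mathcal C$ be the span of all the $\sigma_q$.

By the Rédei–de Bruijn–Schoenberg theorem (see [12]), every vanishing sum on a cyclic group is an integer combination of polygons in that group. Write $R=R_1R_2$, where $R_1$ collects the primes below $P$. Then
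$$\mathbb Q[G]/\mathcal I_P\cong\mathbb Q(\mu_{R_1})[\mu_{R_2}].\tag{2}$$
This space has dimension $D=R\prod_{q<P}(1-1/q)$. Conjugation has trace $0$ or $1$ on it, so its antisymmetric and symmetric parts have dimensions $\lfloor D/2\rfloor$ and $\lceil D/2\rceil$. In it, the $\sigma_q$ with $q\ge P$ are independent over $\mathbb Q(\mu_{R_1})$.

The next three lemmas are proved in Section 7 and the Appendix. The first is in the spirit of [10–12].

**Lemma 3.3.** *If $f\in\mathbb Z[G]$ vanishes and $f\notin\mathcal I_P$, then $|f|\ge P$. If also $|f|\le P+p$, then $f$ is a polygon or a sum of two polygons, unless $p=3<P$ and $|f|\ge P+2$.*

A nonzero sum of a $q$-gon and a $q'$-gon has weight $q+q'$, unless it is $\pm g(\sigma_{q'}-\sigma_q)$, of weight $q+q'-2$. Hence
$$f\notin\mathcal I_P\text{ vanishes and is not a polygon}\ \Longrightarrow\ |f|\ge P^++p-2.\tag{3}$$
In particular, a nonzero vanishing sum of even weight has weight at least $2p$. Every nonzero component of a relation therefore has length at least $p$.

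If a sum of two polygons with $q\ne q'$ is symmetric, it is $\pm\sigma_q\pm\sigma_{q'}$. Indeed $(g-\bar g)\sigma_q$ and $(g'-\bar g')\sigma_{q'}$ have equal weight only when both are zero.

For $Q>p$, $1\ne w\in\mu_p$ and $1\ne\eta\in\mu_Q$, define the cosine relations
$$X_{w,\eta}=(w+\bar w)\sigma_Q-(\eta+\bar\eta)\sigma_p,\qquad Y_\eta=\sigma_Q-\sigma_p-(\eta+\bar\eta)\sigma_p .$$

**Lemma 3.4 (Self-conjugate sums).** *Let $h\in\mathbb Z[G]$ vanish, with $\bar h=\pm h$ and $h\notin\mathcal I_P+\mathcal C$.*

*(i) We have $|h|\ge2P$.*

*(ii) There is a vanishing $f$ of weight $|h|/2$ with $h=f\pm\bar f$ in each of these cases:*

- *$\bar h=-h$ and $|h|\le2P+2$;*
- *$\bar h=-h$, $P=p$ and $|h|=2p+4$;*
- *$\bar h=h$, $P=5$ and $|h|=12$.*

*(iii) If $\bar h=h$, $p\ge5$ and $4\mid\deg h$, then $|h|\ge2(P^++p-4)$. Equality requires $h=\pm X_{w,\eta}$, or $P=p$ and $h=\pm Y_\eta$, with $Q=P^+$ in both cases.*

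**Lemma 3.5 (Signs).**

*(i) For $g\in G\setminus\mu_P$, the list $g\mu_P$ is balanced if and only if it contains an element of order less than $P$.*

*(ii) Let $P>p$ and $z\in\mu_{2N}$. The list $z(\mu_P\cup\mu_p)\setminus\{z\}$ is balanced if $(p,P)\ne(3,5)$. For $(p,P)=(3,5)$ it is balanced if $z$ has order $24$, and only if $z^{120}=1$.*

*(iii) The following cosine relations are balanced when their length is even: $\sigma_Q\pm\sigma_q$ for $Q>q\ge7$; $X_{w,\eta}$ for $p\ge5$; and $Y_\eta$ for $Q\ge13$ or $(p,Q)=(5,7)$.*

## 4. All resonances of lowest odd order, for arbitrary $N$

**Theorem 4.1.** *If $N$ is a power of two, a prime or twice a prime, there are no resonances of odd order. Otherwise a resonance of odd order $M$ exists if and only if $M\ge p+2$. Up to exchange of sides, those of order $p+2$ are exactly the following.*

*(A) The $p$ waves $z\mu_p$ with $z\notin\pm\mu_p$, each possibly reflected, together with any pair $\{y,-y\}$ for which (1) holds.*

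*(B) If $q=p+2$ is prime and $4pq\mid N$: the $p$ waves $ie^{2\pi ij/q}$ $(0<j<q/2)$ and $-ie^{2\pi ik/p}$ $(0<k<p/2)$, each possibly reflected, together with any pair $\{y,-y\}$ for which (1) holds. There are $2^{p+1}$ of these.*

*(C) If $q=p+2$ is prime and $pq\mid N$: the waves $w^*$ and $w\eta$ $(1\ne\eta\in\mu_q)$, where $w\in\pm\mu_p\setminus\{\pm1\}$. There are $p-1$ of these.*

*Proof.* If $R=1$ or $N=p$, there is no nonzero relation. If $N=2p$, the relations are the multiples of $\sum_{z\in i\mu_p}\langle z\rangle$, and only even multiples are admissible. These cases are already in [6].

In all other cases there is an admissible relation of length $p$: use $z\mu_p$ with $z\in G\setminus\mu_p$ if $R>p$, and with $z=i$ if $4\mid N$. Lemma 3.1 gives order $p+2$, and trivial pairs give all higher odd orders.

Conversely, the shadow $F$ of a resonance of odd order at most $p+2$ has length $p$ or $p+2$. Since $p+2<2p$, it lies in one sector.

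*Length $p$.* In a free sector or the sine sector, Lemmas 3.3 and 3.4(ii) show that $F$ comes from a list $z\mu_p$. In the cosine sector, $F$ is a symmetric sum of two polygons with weight $2p$. So it is $\pm(g+\bar g)\sigma_p$, which again comes from such a list, or $\pm(\sigma_{p+2}-\sigma_p)$. The latter is admissible exactly when $a\ge2$.

By Lemmas 3.2 and 3.5(i), none of these relations is balanced. Hence order $p$ is impossible, and at order $p+2$ the two cancelling waves cannot be a trivial pair. They must be $\{y,-y\}$, which gives (A) and (B). In (B) there are $2^p$ choices of reflections and two pairs for each.

*Length $p+2$.* Now $F$ is balanced, so it lies in the sine sector. By Lemma 3.4(ii) and (3), it comes from a $q$-gon with $q=p+2$. By Lemma 3.5(i), this is $w\mu_q$ with $w$ of order $p$. The $p$-part of the momentum condition forces $\sum\epsilon_j=\pm p$, so exactly one sign differs from the rest. The $q$-part places that sign at $w$. This gives (C), and these lists do satisfy (1). ∎

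For $p=3$, types (A) and (C) are the octahedron and pentagon quintets of [6]. Type (B) does not appear there.

**Corollary 4.2.** *Five-wave resonances exist if and only if $3\mid N$ and $N\ge9$. The octahedra and pentagons exhaust them if and only if $60\nmid N$. If $60\mid N$, there are exactly 16 more:*
$$\{k_1,k_2,k;\ k_3,N-k\},\qquad k_1\equiv\pm\tfrac N{10},\quad k_2\equiv\pm\tfrac N6,\quad k_3\equiv\pm\tfrac{3N}{10},\quad 2k\equiv k_3-k_1-k_2\pmod N.$$

**Example 4.3.** For $N=60$ take $\{6,10,1;\,18,59\}$. Momentum is conserved because $17\equiv77\pmod{60}$. The frequencies match because $\omega(1)=\omega(59)$ and
$$\sin\tfrac\pi{10}+\sin\tfrac\pi6=\tfrac{\sqrt5-1}4+\tfrac12=\sin\tfrac{3\pi}{10}.$$
Thus the search for $N\le1155$ reported in [6] missed a solution.

## 5. Quadratic invariants of the 4- and 5-wave resonances

Let $N'=N$ for odd $N$ and $N'=N/2$ for even $N$. Every 4-wave resonance consists of two trivial pairs or two pairing-off pairs [3, 6]. Its shadow is zero, and together these resonances only force $o$ to have period $N'$. Hence $J_4=\lfloor N/2\rfloor+\lfloor(N'-1)/2\rfloor$. By Corollary 4.2, $J_5=J_4$ when $3\nmid N$.

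For odd $m$, let $\iota(m)$ be the index in $(\mathbb Z/m)^\times$ of the subgroup generated by $-1$ and $2$.

**Theorem 5.1.** *Let $N=2^a3^\nu R_0$ with $\nu\ge1$ and $\gcd(R_0,6)=1$. Then*
$$J_5(N)=\Big\lfloor\frac N2\Big\rfloor-\Big\lfloor\frac{N'}6\Big\rfloor+\begin{cases}\displaystyle\sum_{d\mid R_0}\iota(d)-2(\mathbf 1_{15}+\mathbf 1_{60}),&\nu=1,\\[3mm]\displaystyle\sum_{d\mid R_0}\big(\iota(3^\nu d)-\iota(3^{\nu-1}d)\big)-(\mathbf 1_{15}+\mathbf 1_{60}),&\nu\ge2.\end{cases}$$

*Proof.* Put $t=N/3$.

*Even invariants.* Up to sign, the shadows of type (A) correspond to the nonzero cosets of $\{0,\pm t\}$ in the group $2(\mathbb Z/N)$ of order $N'$, also taken up to sign. There are $\lfloor N'/6\rfloor$ of them, with disjoint supports.

Types (C) and (B) each supply one more shadow, in the sine and cosine sectors respectively. By (2), neither lies in $\mathcal I_5$. So there are $\lfloor N/2\rfloor-\lfloor N'/6\rfloor-\mathbf 1_{15}-\mathbf 1_{60}$ even invariants.

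*Odd invariants.* Let $o$ be odd with period $N'$. Type (A) imposes
$$\sum_{j=0}^2\epsilon_j\,o\big(2(y+jt)\big)=2\,o\Big(\sum_{j=0}^2\epsilon_j(y+jt)\Big)$$
for all signs and all $y$ with $2y\notin\{0,\pm t\}$. For the remaining $y$ this identity is automatic. With $\Sigma(y)=o(y)+o(y+t)+o(y-t)$, the conditions read
$$\Sigma(2y)=2o(3y),\qquad \Sigma(2y)-2o(2y)=2o(y).$$
Summing the second over a coset gives $\Sigma(2y)=2\Sigma(y)$. Since $\Sigma$ is bounded, it is zero. The conditions are therefore equivalent to
$$\Sigma=0,\qquad o(3y)=0,\qquad o(2y)=-o(y),\tag{4}$$
and these imply period $N'$.

A solution of (4) is determined by its restriction to the elements of odd order. Conversely, every solution there extends by $o(y)=(-1)^ao(2^ay)$. The restriction is supported on elements of order $m=3^\nu d$ with $d\mid R_0$.

Identify the elements of order $m$ with $(\mathbb Z/m)^\times$ and expand $o$ in Dirichlet characters. Oddness and (4) allow exactly the characters with $\chi(-1)=\chi(2)=-1$ that do not factor through the modulus $m/3$. The last restriction expresses $\Sigma=0$.

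Let $\chi_3$ be the nontrivial character modulo $3$. Multiplying by $\chi_3$ shows that there are $\iota(d)$ such characters if $\nu=1$, and $\iota(m)-\iota(m/3)$ if $\nu\ge2$.

It remains to impose (B) and (C), whose signed wavenumbers have order dividing $60$. If $\nu\ge2$, then $o$ vanishes on all of them. If $\nu=1$ and $5\mid N$, then $o(xN/15)$ equals $c_0\chi_3(x)$ for $5\mid x$ and $c_1\chi_3(x)$ otherwise, with $c_0,c_1$ free.

Type (C) has signed wavenumbers $\pm\frac N{15}(5,1,4,7,13)$, and gives $c_0=4c_1$. For type (B), let $x_1,x_2,x_3$ be the three unpaired signed wavenumbers. By (4) its condition becomes $\sum o(2x_j)+2o(2\sum x_j)=0$, where $(2x_j)=\frac N{15}(\pm3,\pm5,\pm9)$. Every choice of signs gives $c_0=-2c_1$. These two conditions are independent. ∎

## 6. Route to thermalisation: the invariants at every order $M\ge6$

Each prime factor removes invariants from a definite order onwards. Define
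$$\tau(P)=\begin{cases}P+1,&p=3,\ P\ge7,\\P+2,&\text{otherwise,}\end{cases}\qquad\tau'(P)=\begin{cases}8,&p=3,\ P=5,\\P^++p-2,&\text{otherwise,}\end{cases}$$
$$A=R\prod_{\tau(P)\le M}\Big(1-\frac1P\Big),\qquad B=R\prod_{\tau'(P)\le M}\Big(1-\frac1P\Big).$$
Let $\tau_c=\tau'$ if $a=1$ and $\tau_c=\tau$ if $a\ge2$. For $Q>p$ put $\ell=(Q+p)/2-1$. Writing $\lceil x\rceil_2$ for the least even integer $\ge x$, define
$$\theta(Q)=\begin{cases}\lceil\ell\rceil_2,&p\ge7,\\\lceil\ell+1\rceil_2,&p=3,\text{ or }p=5\text{ with }7\mid N\text{ and }Q>7,\\\lceil\ell+2\rceil_2,&\text{otherwise, if }a=1,\\\ell+2,&\text{otherwise, if }a\ge2.\end{cases}$$
The functions $\tau,\tau',\theta$ are non-decreasing, and $\theta(Q)\le\ell+3\le Q+1\le\tau_c(Q)$.

Finally, let $\delta(P)$ be the number of odd primitive Dirichlet characters whose conductor divides $R$ and is less than $P$.

**Theorem 6.1.** *For all $N\ge3$ and $M\ge6$,*
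$$J_M(N)=-(e_1+e_2+e_3+e_4)+\begin{cases}\lfloor A/2\rfloor,&a=0,\\\lfloor A/2\rfloor+\lceil B/2\rceil,&a=1,\\2^{a-2}(A+B),&a\ge2,\end{cases}$$
*where each $e_j$ is zero except as follows.*

| | Condition | Value |
|---|---|---|
| $e_1$ | $P\le M<\tau(P)$ for some $P$ | $\delta(P)$ |
| $e_2$ | $N$ even | $\#\{Q>p:\theta(Q)\le M<\tau_c(Q)\}$ |
| $e_3$ | $N$ even, $p\ge5$, and $Q+p-4\le M<\tau_c(Q)$ for some $Q>p$ | $p-1$ if $a=1$ and $Q=p+2$; otherwise $(p-3)/2$ |
| $e_4$ | $60\mid N$, and either $M=6$ or $(M,a)=(7,2)$ | $2$ |

The prime in the condition for $e_1$ or $e_3$ is unique when it exists. The corrections total $O(M^2)$, uniformly in $N$, and only $e_1$ can occur for odd $N$.

*Proof.* Pairing-off sextuplets give $o(x_1)+o(x_2)+o(x_3)=0$ whenever $x_1+x_2+x_3=0$. So an odd invariant is a homomorphism $\mathbb Z/N\to\mathbb R$, hence zero. Therefore $J_M=\dim V/K$, where $K$ is spanned by the shadows of resonances of order at most $M$. From now on "shadow" means one of these.

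In each sector we find a subspace of $K$ that contains the corresponding component of every shadow. Then $K$ is the direct sum of these subspaces. Nonzero components have length at least $3$, so Lemma 3.1 gives:

> (†) A component of length at least $M-2$ is the whole shadow. If its length is at least $M-1$, it is also balanced.

**Step 1: polygons.** Outside the top sectors, $q$-gons lie in $K$ once $M\ge q+2$, by Lemma 3.1. In any sector, a $p$-gon together with its reflection is a resonance of order at most $2p$.

By Lemma 3.5(ii), the difference of a $q$-gon and a $p$-gon with a common vertex lies in $K$ once $M\ge q+p-2$. The exception is $(p,q)=(3,5)$, where Lemma 3.1 gives order $8$.

So all $q$-gons lie in $K$ when $M\ge\tau'(q)$ in a top sector, and when $M\ge\tau(q)$ in any other. In the sector under discussion, let $P$ be the least prime whose threshold exceeds $M$. If there is none, $K$ contains all relations of that sector. Otherwise $K$ contains its part of $\mathcal I_P$. By (2), these codimensions add up to the main term of the theorem. It remains to find the components outside $\mathcal I_P$.

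**Step 2: free sectors.** Let $f\notin\mathcal I_P$ be a component.

If the sector is not top, then $|f|\ge P\ge M-1$. By (†) and Lemma 3.2, $f$ is balanced and $|f|=M=P+1$. By (3) and the definition of $\tau$, this forces $(p,P)=(3,5)$.

If the sector is top and $f$ is a polygon, admissibility requires a second nonzero component. Then $M\ge P+p\ge\tau'(P)$, which is false. So $f$ is not a polygon, and (3) forces $(p,P)=(3,5)$ and $6\le|f|\le M\le7$. By (†) and admissibility, $f$ is balanced of weight $6$.

In both cases $f=\pm g(\sigma_5-\sigma_3)$. By Lemma 3.5(ii), $u$ has order $8$ and $g\in\mu_{15}$, and both elements $g$ of order $3$ do occur. Modulo $\mathcal I_5$ these relations span $\mathbb Q(\mu_3)\sigma_5$. This gives $e_4$.

**Step 3: the sine sector.** An antisymmetric $h\notin\mathcal I_P$ is not in $\mathcal I_P+\mathcal C$. By Lemma 3.4 and (†), it is balanced and equals $f-\bar f$, with $f$ vanishing and $P\le|f|\le M\le P+1$.

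If $|f|=P$, then $h=(w-\bar w)\sigma_P$, and by Lemma 3.5(i) the relations that occur are exactly those with $w$ of order less than $P$. If $|f|=P+1$, then as in Step 2 we have $P=5$ and $f=\pm g(\sigma_5-\sigma_3)$ with $g\in\mu_{15}$. This adds nothing new modulo $\mathcal I_5$.

By (2), the extra dimension is that of the imaginary part of $\sum_{d\mid R,\,d<P}\mathbb Q(\mu_d)$. As a Galois module, $\mathbb Q(\mu_d)\otimes\mathbb C$ contains each character of conductor dividing $d$ once, and no others. The dimension is therefore $\delta(P)$. This gives $e_1$.

**Step 4: cosine components in $\mathcal I_P+\mathcal C$.**

*If $\theta(Q)\le M$, then $K$ contains $\sigma_Q\pm\sigma_q$ for some $q<Q$, or $Y_\eta$ with $p=3$.* The relations $\sigma_Q-\sigma_p$ and $\sigma_Q+\sigma_p$ have lengths $\ell$ and $\ell+1$. Lemma 3.1 realises one of them at order $\lceil\ell+2\rceil_2$, and at order $\ell+2$ if $a\ge2$. This settles the last two lines in the definition of $\theta$, the second line for even $\ell$, and $(p,Q)=(3,5)$ since $M\ge6$. In the other cases apply Lemma 3.5(iii) to $\sigma_Q\pm\sigma_p$ if $p\ge7$, to $\sigma_Q-\sigma_7$ if $p=5$, and to $Y_\eta$ if $p=3$. The last two have length $\ell+1$.

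*If $\theta(Q)>M$, then every cosine component $h$ lies in $\mathcal I_Q$.* Suppose not. By (3), its length $L$ is at least $\ell$. Since $M\le\ell+2$, it is the whole shadow. If $M=\ell+2$, then $a=1$ and $\ell$ is odd, so admissibility gives $L=\ell+1$. In all cases, then, $h$ is balanced, $L\in\{\ell,\ell+1\}$ is even, and $L<\theta(Q)$.

For $p\ge7$ this is impossible. For $p=3$ it gives $|h|=Q+1$, and for $p=5$ it gives $|h|\le Q+5$. By Lemma 3.3, $h=\pm\sigma_q\pm\sigma_{q'}$ with $q<q'$ and $q'\ge Q$. If $q=p$, then $h$ is not balanced, since $\pm1\not\equiv0\pmod3$ and $\pm1\pm2\not\equiv0\pmod5$. Otherwise $p=5$, $q=7$, $q'=Q$ and $L=\ell+1=\theta(Q)$, a contradiction.

Let $\mathcal C_M$ be spanned by $\sigma_p$ and the $\sigma_Q$ with $\theta(Q)\le M$. By (2), the components in $\mathcal I_P+\mathcal C$ lie in $\mathcal I_P+\mathcal C_M$. If $P>p$, then $\mathcal C_M\subset K$, and the extra dimension is $e_2$.

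If $P=p$, then $p\ge5$, and the length of a component $h=\sum c_q\sigma_q$ is even and at most $2p-2$. This follows from admissibility if $a=1$, and from (†) if $a\ge2$. Now
$$\sum|c_q|(q-1)+\Big|\sum c_q\Big|\le4p-4$$
with $\sum c_q$ even, which forces $\sum|c_q|\le2$. Since $4\mid\deg h$, we get $\lambda(h)=0$ for the functional defined by $\lambda(\sigma_q)=(-1)^{(q-1)/2}$. So these components span $\mathcal C_M\cap\ker\lambda$, again of dimension $e_2$.

**Step 5: cosine components outside $\mathcal I_P+\mathcal C$.** Such an $h$ has length $L\ge P$. This length is even, by admissibility if $a=1$ and by (†) otherwise.

Suppose $p=3$. Then $P+1\le M<\tau_c(P)$ forces $P=5$ and $L=6$, and $h$ is balanced. Lemmas 3.4(ii), 3.3 and 3.5(ii) give $h=\pm(g+\bar g)(\sigma_5-\sigma_3)$ with $g\in\mu_{15}$. But this lies in $\mathcal I_5+\mathcal C$.

So $p\ge5$. Since $M\le P^++p-3$, equality holds in Lemma 3.4(iii). The condition for $e_3$ then holds with $Q=P^+$. Conversely, under that condition all the relations listed in Lemma 3.4(iii) lie in $K$, by Lemma 3.5(iii), and $\theta(Q)\le M$.

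If $P>p$, the $X_{w,\eta}$ span $(\mathbb Q(\mu_p)\cap\mathbb R)\sigma_P$ modulo $\mathcal I_P$. As $\sigma_P$ has already been counted, they add $(p-3)/2$ dimensions.

The case $P=p$ is the case $a=1$, $Q=p+2$. Let $W$ be spanned by $\mathcal C_M$ and the $p$ distinct elements $(w+\bar w)\sigma_Q$ and $(\eta+\bar\eta)\sigma_p$. The only dependence among these generators says that the rows and the columns of $\mu_p\times\mu_Q$ have the same total. So $\dim W=e_2+p$.

Extend $\lambda$ by giving each of the $p$ elements the value $2\lambda(\sigma_Q)$. This respects the dependence, since both totals receive $p\lambda(\sigma_Q)$. Now $\lambda$ annihilates every $X_{w,\eta}$ and $Y_\eta$, and these span $W$ modulo $\mathcal C_M$. So the cosine part of $K$ is $W\cap\ker\lambda$, of dimension $e_2+p-1$. This gives $e_3$. ∎

**Corollary 6.2.** *If $3\nmid N$, then $J_6(N)=\lfloor N/2\rfloor$. If $3\mid N$, then*
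$$J_6(N)=\frac N3-\mathbf 1_{15}-\mathbf 1_{30}-\mathbf 1_{42}-2\cdot\mathbf 1_{60}.$$

The first case agrees with [9]. The term $\mathbf 1_{42}$ comes from sextuplets not listed in [6], such as $\{7,9,1;\,3,15,41\}$ for $N=42$.

**Example 6.3.** The formulas give the following values.

| $N$ | 9 | 12 | 15 | 21 | 60 | 75 | 420 |
|---|---|---|---|---|---|---|---|
| $J_5$ | 3 | 6 | 5 | 9 | 23 | 26 | 175 |
| $J_6$ | 3 | 4 | 4 | 7 | 16 | 24 | 135 |
| $J_8$ | 3 | 4 | 4 | 6 | 16 | 20 | 96 |

For $N=75$ the quintets form only two connected components [6], yet they conserve 26 quadratic forms. The last row equals $\phi(2N)/2$, the limiting value implied by the rank computation in [6].

## 7. Mathematical underpinnings: slicing vanishing sums

Both proofs use induction on a subgroup $G_0\le G$ containing the support, for all $P$ at once. Let $Q$ be the largest prime dividing $|G_0|$. Let $H$ be the subgroup of index $Q$, and let $\gamma$ generate the Sylow $Q$-subgroup. Write
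$$f=\sum_{|j|<Q/2}\gamma^jf_j,\qquad f_j\in\mathbb Z[H].$$
If $f$ vanishes, all the *slices* $f_j$ have the same value $v$, and $v=0$ if $Q$ divides $|H|$. Indeed, over $\mathbb Q(H)$ the element $\gamma$ has degree $Q$ in that case, and minimal polynomial $1+x+\dots+x^{Q-1}$ otherwise. If $f\notin\mathcal I_P$, then $Q\ge P$.

### 7.1 Proof of Lemma 3.3

Suppose $v=0$. Some slice lies outside $\mathcal I_P$. If it is the only nonzero slice, apply induction. Otherwise $|f|\ge P+p$. Equality leaves two slices, of weights $P$ and $p$, which are polygons by induction.

Suppose $v\ne0$. Then $|f|\ge Q\ge P$. Assume $|f|\le P+p$. If every slice has weight at least $2$, then $Q=p$, $H$ is trivial and $f=\pm2\sigma_p$.

Otherwise some slice $g$ has weight $1$. Any slice different from $g$ has weight at least $p-1$, and its existence forces $Q>p$.

- If there is no such slice, $f=g\sigma_Q$.
- If there is exactly one, then $|f_j-g|\le p+2<2p$. So $f_j-g$ is a polygon by induction, and $f$ is a sum of two polygons.
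- If there are two or more, then $Q+2p-4\le|f|\le P+p$. This is the stated exception. ∎

### 7.2 Proof of Lemma 3.4

Here $h_{-j}=\pm\bar h_j$, so $v$ is real or purely imaginary. Put $g=v$ if $v\in\{0,\pm1\}$, and otherwise let $g$ be a slice of least weight. With $m=|g|$ and the vanishing sums $r_j=h_j-g$,
$$h=g\sigma_Q+\sum\gamma^jr_j,\qquad|h|\ge mQ+\sum_{r_j\ne0}\big(|r_j|-2m\big).\tag{5}$$
Call $r_0$ and the *pairs* $\gamma^jr_j+\gamma^{-j}r_{-j}$ the *pieces* of $h$. There are two situations.

- If $v\in\{0,\pm1\}$, some piece $x_0$ lies outside $\mathcal I_P+\mathcal C$. Its weight is at least $2P$, by induction or Lemma 3.3. If $m=1$, this forces $Q>P$, and (5) gives $|h|\ge2P+Q-4$.
- Otherwise $m\ge2$, because $G$ has odd order, and $|h|\ge mQ$. The group $H$ is nontrivial, so $Q\ge P^+$. If $m=2$, then $g$ is $w-\bar w$ or $\pm(w+\bar w)$, according to the symmetry of $h$.

This proves (i).

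*Proof of (ii).* If $m=0$, the weight bound leaves no room for a second nonzero piece. Use induction if $x_0=r_0$, and take $f=\gamma^jr_j$ if $x_0$ is a pair. The case $m=1$ occurs only for symmetric $h$, where it gives $|h|\ge13$. If $m\ge3$, then $|h|\ge3Q>2P+4$.

So let $m=2$. Any slice of weight $2$ equals $g$, by (3). If $|h|=2Q$, then $h=g\sigma_Q$ and we are done. Otherwise $Q=P$ and $|h|=2Q+2$, and there are two possibilities.

First, a pair of slices may have weight $3$. Then $r_j$ is a triangle cancelling one term of $g$, or a pentagon cancelling both. A pentagon is impossible: in the antisymmetric case the terms of $g$ have opposite signs, and in the symmetric case $5\nmid|H|$.

Second, $h_0$ may have weight $4$. Then $r_0$ has weight $6$, cancels both terms of $g$, and is a sum of two polygons. These are triangles, since $\deg r_0=0$ or $5\nmid|H|$. In the symmetric case $w\notin\mu_3$, since otherwise $h\in\mathcal I_5+\mathcal C$. Hence $r_0=-g\sigma_3$.

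In both possibilities we can take $f=\pm x(\sigma_Q-\sigma_3)$ for a suitable $x\in G$.

*Proof of (iii).* Let $\kappa=P^++p-4-P$, which is $p-2$ if $P=p$ and $p-4$ otherwise. Let $d(x)$ and $\|x\|$ be the distances from $\deg x$ to $2+4\mathbb Z$ and to $4\mathbb Z$. Then $d(x+x')\le d(x)+\|x'\|$. We prove that every symmetric vanishing $h\notin\mathcal I_P+\mathcal C$ satisfies
$$|h|\ge2P+\kappa\,d(h),\tag{6}$$
and we track equality when $d(h)=2$.

By (3), every vanishing sum has $|x|\ge p\|x\|$. When $m\le1$, the piece $x_0$ satisfies (6). This holds by induction if $x_0=r_0$. If $x_0$ is a pair, it holds by Lemma 3.3 and (3), strictly when $d(x_0)=2$.

*Case $m=0$.* Adding the weights of the pieces gives (6). Equality with $d(h)=2$ forces $h=r_0$, and induction applies.

*Case $m=1$.* In (5), the terms $Q$ and $x_0$ together contribute at least $|x_0|+Q-4$, and $Q-4\ge p-2\ge\kappa$. Every other piece $x$ contributes at least $(p-2)\|x\|$. Since $\|\sigma_Q\|=1$, (6) follows.

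Equality forces $P=p$, $Q=p+2$, and $x_0$ to be a pair. If $d(h)=2$, then $r_0$ has odd weight, so at least three $r_j$ are nonzero. As $|h|=Q+3(p-2)$, there are exactly three, each a $p$-gon cancelling $g$. Thus $h=\pm Y_\eta$.

*Case $m=2$.* Here $d(g\sigma_Q)=0$, and every piece $x$ contributes at least $(p-4)\|x\|$ to (5). So $|h|\ge2P^++(p-4)d(h)$, which implies (6).

Suppose equality holds with $d(h)=2$. Then $Q=P^+$ and the pieces contribute $2p-8$ in total. A nonzero $r_0$ would have even weight and contribute at least $2p-4$. So there is a single nonzero pair, whose $r_j$ is a $p$-gon cancelling both terms of $g$. Hence $1\ne w\in\mu_p$ and $h=\pm X_{w,\eta}$.

*Case $m\ge3$.* The bound $|h|\ge mQ$ gives strict inequality unless $m=3$ and $d(h)=2$. In that case $h_0$ has even weight, so $h_0\ne g$ and $|h_0|\ge p-3$. Then $|h|\ge3Q+p-6>2(P^++p-4)$. ∎

## 8. Conclusions

The appearance of quintets when $3\mid N$ is the first instance of a general rule. The lowest odd order, when there is one, is $p+2$, and sporadic resonances occur at that order exactly when $p+2$ is also a prime factor of $N$. Theorems 5.1 and 6.1 give the number of conserved combinations of actions at every order. In particular, although 6-wave resonances connect the spectrum, they leave at least $N/3-5$ such combinations intact.

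These results concern the resonance conditions only. We have not computed interaction coefficients. If some of them vanish for a particular potential, its normal form may have more invariants than $J_M(N)$, but it cannot have fewer. Quasi-resonances and thermalisation times are not addressed.

## Appendix. Choice of signs: proof of Lemma 3.5

We use the theorem of Dias da Silva and Hamidoune [15]: the $k$-element subsets of an $n$-element subset of $\mathbb Z/q$ have at least $\min(q,k(n-k)+1)$ distinct sums. So every residue is a sum of $k$ distinct nonzero residues if $2\le k\le q-3$. For $q\ge7$, it is also a sum of $k$ distinct residues other than $\pm1$ if $2\le k\le q-4$. Below, $s=\sum\epsilon_j$.

**(i)** Balance requires $g^s\in\mu_P$, with $s$ odd. If $|s|=P$, all signs agree and $g^P=1$, which is excluded. Otherwise $s$ is prime to $P$, and $g\mu_P$ contains an element of order dividing $s$.

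Conversely, let $w$ have order $d<P$. Put minus signs on $wU$, where $U\subset\mu_P$ is stable under conjugation and has $(P-d)/2$ elements.

**(ii)** It suffices to have $s=0$, with the exponents that carry minus signs summing to zero in each of $\mu_P$ and $\mu_p$. For $p\ge5$ use $(P-1)/2$ and $(p-1)/2$ minus signs. For $p=3$ and $P\ge7$ use $(P+1)/2$ and none.

Let $(p,P)=(3,5)$. If $s=0$, the 3-part forces equal signs on the two terms from $\mu_3$. Exactly one of the other four terms then has that sign, and the 5-part fails. If $|s|\in\{2,4\}$, then $z^{2s}\in\mu_{15}$. If $|s|=6$, then $z^{12}=1$. So balance implies $z^{120}=1$.

If $z$ has order $24$, put a minus sign only on the term of order $8$.

**(iii)** Even length settles the 2-part, so only the components in $G$ matter.

*The relations $\sigma_Q\pm\sigma_q$.* The subset sums of $\{1,\dots,(q-1)/2\}$ fill the interval from $0$ to $(q^2-1)/8$, which covers all residues when $q\ge7$. So $\sum\pm j\equiv0\pmod q$ is solvable, and likewise modulo $Q$.

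*The relation $X_{w,\eta}$.* Its terms are $w\eta^j$ with $j\not\equiv\pm1\pmod Q$, and $\eta w^k$ with $k\not\equiv\pm1\pmod p$. Put minus signs on $k=(p+1)/2$ and on $(Q-3)/2$ values of $j$. The exponent of $w$ is $1-(p+1)\equiv0$. The values of $j$ can be chosen to make the exponent of $\eta$ vanish.

*The relation $Y_\eta$.* Its terms are $\eta^j$ for $2\le j<Q/2$, $w^k$ for $0<k<p/2$, and $\eta w^k$ for $0<k<p$. For $(p,Q)=(5,7)$, put a minus sign only on $\eta w^4$.

For $Q\ge13$, put minus signs on half of the last group so that the total exponent of $w$ vanishes. If $p=3$, take $\eta w^2$. That group then contributes no power of $\eta$. The subset sums of $\{2,\dots,(Q-1)/2\}$ include every integer from $2$ to $(Q^2-1)/8-3$, hence every residue. So the first group can be balanced too. ∎
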